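\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\I}{I}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bt}{\bar\theta}
\newcommand{\ng}[1]{\chi(#1)}
\allowdisplaybreaks

\title[]{Extensions of finite irreducible modules over the conformal superalgebras $K_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10, 17B56, 17B65, 17B69}
\keywords{conformal superalgebras, finite Verma modules, extensions, conformal duality}

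\begin{document}
\maketitle
\begin{abstract}
We determine the extensions between any two finite irreducible modules over the conformal superalgebra $K_N$, for every $N\geq5$. The answer is uniform in $N$, apart from additional extensions which occur exactly for $N=5,6,8$.
\end{abstract}

\section{Introduction}
By \cite{FK}, a finite simple conformal superalgebra is a current superalgebra, a member of one of the series $W_N$, $S_{N,b}$, $\tilde S_N$, $K_N$ ($N\neq4$), or one of $K_4'$ and $CK_6$. Their finite irreducible modules are known: see \cite{CK,CL} for the current superalgebras and small $N$, \cite{BKLR} for types $W$ and $S$, \cite{BKL} for type $K$, \cite{BC} for $K_4'$ and \cite{BKL6,MZ} for $CK_6$.

Finite modules are not completely reducible, and so the next problem is to describe the extensions between irreducible ones. Cheng, Kac and Wakimoto posed this problem and solved it for the Virasoro algebra $K_0$, the current algebras and their semidirect sums in \cite{CKW}, and for $K_1$ in \cite{CKW2}. Current superalgebras were studied in \cite{Lam}. For $K_0$ the problem amounts to a computation of Feigin and Fuchs \cite{FF} on densities on the line. For general $N$, the closest result known to us is that of Ben Ammar, Ben Fraj and Omri \cite{BBO}. They study the first cohomology of contact vector fields on $\mathbb R^{1|N}$ with coefficients in differential operators between scalar densities. This concerns only the modules attached to the trivial representation of $\so(N)$.

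In this paper we solve the extension problem for $K_N$, for all $N\geq5$ and all pairs of finite irreducible modules, including the degenerate ones (Theorem \ref{main}). These modules are labelled, up to a twist, by an irreducible $\so(N)$-module $F$ and a number $\Delta$. Outside two exceptional series, there are only self-extensions and extensions in which $\Delta$ changes by $1$ or $2$. Those with change $1$ are counted by $\Hom_{\so(N)}(\La^3\C^N\otimes F,F')$. Those with change $2$ link $\C$ with $\La^2\C^N$, or $\C^N$ with $\La^3\C^N$, or belong to a short list which is nonempty only for $N=5,6,8$. For $N=5$ this list contains the non-real values $\Delta=(1\pm3i)/4$. We do not treat $N\leq4$.

We study an extension on the highest eigenspace of one current, on which the other currents of its family act as multiplication operators. Highest weights for currents were used in \cite{MZ} to classify irreducible modules. Here they bound the degree of an extension and reduce the cocycle condition to a few scalar equations. Half of the cases follow from the others by conformal duality \cite{BKLR,CCK}. Duality was used in this way, with the necessary control of torsion, in \cite{Bag} for complexes over $CK_6$.

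Section 2 contains the general facts that we need. Section 3 describes the irreducible $K_N$-modules and the extensions of degree at most $1$. Cocycles of degree $2$ are constructed in Section 4. In Section 5 we solve three systems of equivariant equations, and in Section 6 we complete the classification.

\section{Preliminaries on conformal superalgebras}
We refer to \cite{Kac} for the definitions of a conformal superalgebra $R$, of its modules and of its annihilation superalgebra $\mathcal A(R)$, spanned by elements $ry^m$ with $r\in R$, $m\geq0$. A module is \emph{finite} if it is finitely generated over $\C[\partial]$.

\begin{prop}[\cite{CK}]\label{ck}
An $R$-module is the same as a module over $\C\partial\ltimes\mathcal A(R)$ in which, for each $r\in R$, every vector is killed by $ry^m$ for $m\gg0$.
\end{prop}

The $\C[\partial]$-torsion of a module is a submodule on which $R$ acts trivially. Hence a nontrivial finite irreducible module is free over $\C[\partial]$.

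\begin{prop}[\cite{BKLR,CCK}]\label{dual}
On finite modules which are free over $\C[\partial]$, the conformal dual $M\mapsto M^*$ is a contravariant involution which preserves short exact sequences.
\end{prop}

Since $M^*$ is the $\C[\partial]$-linear dual up to the sign of $\partial$, an inclusion $M\subset M'$ of free modules of codimension one gives an inclusion $M'^*\subset M^*$ of codimension one.

We do not distinguish a module from its parity reversal, and $\Ext^1(X,Y)$ contains the classes of both parities of sequences $0\to Y\to Z\to X\to0$.

\section{The conformal superalgebra $K_N$}
Let $N\geq5$, and let $V=\C^N$ have orthonormal basis $\xi_1,\dots,\xi_N$. The annihilation superalgebra of $K_N=\C[\partial]\otimes\La V$ is $\g=\C[t]\otimes\La V$, with bracket
\[
[f,g]=K_fg-2f_tg,\qquad K_f=(2f-\E f)\partial_t+f_t\E+(-1)^{p(f)}\sum_i(\partial_if)\partial_i .
\]
Here $\E=\sum\xi_i\partial_i$, $f_t=\partial_tf$, and $p(f)$ is the parity. We write $\partial_x$ for the contraction with $x\in V$. Put $|t|=2$ and $|\xi_i|=1$, and let $\g_j$ be spanned by the monomials $f$ with $|f|=j+2$. Then $\g_1=tV\oplus\La^3V$ and $\g_0=\C t\oplus\La^2V$, where $\La^2V=\so(V)$ acts by $[xy,w]=(x,w)y-(y,w)x$. From
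\begin{equation}\label{G}
K_{t\xi_i}=\xi_i(t\partial_t+\E)-t\partial_i
\end{equation}
one sees that $\g_1$ generates $\g_{>0}$. This only needs $\dim V\geq3$.

\begin{rem}\label{alpha}
Let $\Theta=-\frac12\in\g_{-2}$. The element $\partial-\Theta$ is central in $\C\partial\ltimes\g$, and acts on a finite irreducible module as a scalar $\alpha$. By Proposition \ref{ck}, $\Ext^1$ over $K_N$ between two such modules is zero if their scalars differ, and is $\Ext^1_\g\oplus\Hom_\g$ otherwise. So from now on we take $\partial=\Theta$ and work with $\g$-modules.
\end{rem}

Let $(F,\rho)$ be a finite-dimensional irreducible $\so(V)$-module and $\Delta\in\C$. Let $M(F,\Delta)$ be the finite Verma module induced from $F^*$, with $t$ acting on $F^*$ as $-\Delta$. Its irreducible quotients $\I(F,\Delta)$ exhaust the finite irreducible modules \cite{BKL}.

We replace every finite module of finite length by its graded dual with respect to the generalized eigenspaces of $t$. This reverses arrows. The eigenvalue of $t$ is called the \emph{degree}. The graded dual of $M(F,\Delta)$ is $T(F,\Delta)=\C[t]\otimes\La V\otimes F$, on which $f\in\g$ acts as
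\[
L^{(\Delta)}_f=K_f+\Delta f_t+\sum_{i<j}(D_jD_if)\rho(\xi_i\xi_j),\qquad D_i=\partial_i+\xi_i\partial_t .
\]
We denote actions by a dot. In particular, for $v\in F$ and $x,y,w\in V$,
\[
tx\cdot v=\Delta xv+\sum_l\xi_l\rho(x\xi_l)v,\qquad xyw\cdot v=x\rho(yw)v+y\rho(wx)v+w\rho(xy)v .
\]
The graded dual of $\I(F,\Delta)$ is the socle $S(F,\Delta)=U(\g_{>0})F$ of $T(F,\Delta)$.

\begin{defi}
Let $H_k$ have highest weight $(k,0,\dots,0)$, $k\in\Z_{\geq0}$. The modules $\A_k=S(H_k,k)$ and $\B_k=S(H_k,2-N-k)$ are called \emph{exceptional}. The other modules $S(F,\Delta)$ are called \emph{regular}.
\end{defi}

The classification of singular vectors and the homology of the contact complexes give the following result.

\begin{thm}[{\cite[Sections 5 and 6]{BKL}}]\label{bkl}
We have $S(F,\Delta)=T(F,\Delta)$ if this module is regular or equal to $\B_0$. Moreover $\A_0=\C$ and
\[
T(H_k,k)/\A_k\cong\A_{k+1}\quad(k\geq0),\qquad T(H_k,2-N-k)/\B_k\cong\B_{k-1}\quad(k\geq2).
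\]
The module $T(H_1,1-N)/\B_1$ has socle $\A_0$, with quotient $\B_0$.
\end{thm}

We write $X\mapsto X^\dagger$ for conformal duality, transported to graded duals. By \cite{CCK}, $T(F,\Delta)^\dagger=T(F^*,2-N-\Delta)$. By Proposition \ref{dual}, $\Ext^1(X,Y)\cong\Ext^1(Y^\dagger,X^\dagger)$ whenever $X^\dagger$ and $Y^\dagger$ are defined.

\begin{lem}\label{dagger}
We have $\A_{k+1}^\dagger=\B_k$ for $k\geq1$ and $\B_0^\dagger=T(H_0,0)$. The module $\widetilde\B:=\A_1^\dagger$ has socle $\A_0$, with quotient $\B_0$. For irreducible $X$, the space $\Ext^1(X,\A_0)$ has dimension $1$ if $X=\A_1$ or $\B_0$, and is zero otherwise.
\end{lem}
\begin{proof}
For $k\geq1$, Theorem \ref{bkl} embeds $\A_{k+1}^\dagger$ in $T(H_k,2-N-k)$, so $\B_k\subset\A_{k+1}^\dagger$. Then $\B_k^\dagger$ is a nonzero quotient of $\A_{k+1}$, and equality follows. Next, $\I(H_1,1)$ has codimension one in $M(H_0,0)$. Hence $M(H_0,2-N)$ has codimension one in the free module $\I(H_1,1)^*$. This describes $\widetilde\B$.

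An extension of the trivial module by a nontrivial $\I(F,\Delta)$ is nonsplit if and only if it is torsion-free. So, up to scalars, these extensions correspond to the submodules of codimension one of $\I(F,\Delta)^*$, that is, to the trivial submodules of $X^\dagger$. There is exactly one if $X=\A_1$ or $\B_0$, and none otherwise. Finally $\Ext^1(\A_0,\A_0)=0$, as $\g$ is perfect.
\end{proof}

Put $m(F,F')=\dim\Hom_{\so(V)}(\La^3V\otimes F,F')$.

\begin{lem}\label{low}
Let $X=S(F,\Delta)$, $Y=S(F',\Delta')$ and $T'=T(F',\Delta')$. There is an exact sequence
\[
0\to\Hom(X,T'/Y)\to\Ext^1(X,Y)\to\Ext^1(X,T').
\]
The last space is zero unless $\Delta'-\Delta\in\Z_{\geq0}$. If $\Delta'=\Delta$, its dimension is $1$ for $X=Y$ and $0$ otherwise. If $\Delta'=\Delta+1$, its dimension is $m(F,F')$, except for $(X,Y)=(\A_k,\A_{k+1})$ and $(\B_{k+1},\B_k)$, where it is $1$.
\end{lem}
\begin{proof}
The sequence is exact because $Y$ is the socle of $T'$. Since $T'$ is coinduced, Shapiro's lemma and the Hochschild--Serre spectral sequence give
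\begin{equation}\label{shapiro}
\Ext^1(X,T')\cong\Hom_{\g_0}\big(H_1(\g_{>0},X)\oplus H_0(\g_{>0},X),F'\big).
\end{equation}
We have $H_0=F$, and $H_1$ lies in degrees $\Delta+\Z_{>0}$. In degree $\Delta+1$ it is the kernel of $\g_1\otimes F\to V\otimes F$, which is isomorphic to the sum of $\La^3V\otimes F$ and the cokernel. The cokernel is given by Theorem \ref{bkl}. Finally $m(H_k,H_{k\pm1})=0$.
\end{proof}

Formula \eqref{shapiro} holds for any $X$ on which $t$ is semisimple. A class of its first summand is represented by a \emph{cocycle}, that is, a $\g_0$-map $c:\g_{>0}\otimes X\to F'$ with
\[
c([f,g],u)=c(f,g\cdot u)-(-1)^{p(f)p(g)}c(g,f\cdot u).
\]
The coboundaries are the maps $c(f,u)=s(f\cdot u)$.

\section{The cocycles}
Write $V=V'\oplus\langle\theta,\bt\rangle$, with $\theta,\bt$ isotropic, orthogonal to $V'$ and $(\theta,\bt)=1$. From now on $n=N-2$, and $\xi_1,\dots,\xi_n$ is an orthonormal basis of $V'$, unless we say otherwise. Let $O=\C[t]\otimes\La V'$, and let $O_j$ be its part with $|f|=j$. The eigenvalue of $h=\bt\theta$ is called the \emph{charge}. The charge decomposition of $\g$ is
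\[
\g^{-1}=\bt O,\qquad\g^0=O\oplus hO,\qquad\g^1=O\theta .
\]
The subalgebras $hO$ and $\g^1$ are abelian, and for $f,g\in O$ we have
\begin{gather}
[g,hf]=hK_gf,\qquad[hg,f\theta]=gf\theta,\qquad[g,f\theta]=(L_g^{(-1)}f)\theta,\label{br}\\
[\theta f,\bt g]=-fg-h\{f,g\}\quad\text{for even }f,\label{br2}
\end{gather}
where $L^{(-1)}_gf=K_gf-g_tf$ and $\{f,g\}=(f-\E f)g_t+f_t(\E g-g)+\sum\partial_if\,\partial_ig$.

Let $F$ have highest weight $(k,\mu)$, and let $U\subset F$ be the subspace of charge $k$. It is the irreducible $\so(V')$-module of highest weight $\mu$. We put
\[
a=k+1,\qquad\delta=\Delta-k .
\]
The \emph{top} of a module is its subspace of highest charge. The top of $T(F,\Delta)$ is $(O\otimes U)\theta$, of charge $a$. For $f\in O$, $w\in O\otimes U$ and $v\in U$, the formula for $L^{(\Delta)}$ gives
\begin{gather}
f\cdot(w\theta)=(L_f^{(\Delta+1)}w)\theta,\qquad hf\cdot(w\theta)=afw\theta,\qquad\theta f\cdot v=\theta L_f^{(\delta)}v,\label{top}\\
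\bt f\cdot(\theta w)=(-1)^{p(f)}\Big(h\big(L_f^{(\Delta+a)}-f\partial_t\big)w-fw-\theta\sum_i(D_if)\rho(\bt\xi_i)w\Big).\label{down}
\end{gather}
On the right, the operators $L$ are those of $V'$ and $U$. For $f\in O_2$ we have $\theta f\cdot v=\theta\sigma_fv$, where $\sigma_t=\delta$ and $\sigma_A=\rho(A)$ for $A\in\La^2V'$. For $g\in O_3$ we define operators $R^l_g$ on $U$ by $L_g^{(\Delta+1)}v=\sum\xi_lR_g^lv$.

\begin{rem}\label{type}
Let $P$ be the supercommutative algebra generated by $\zeta_i=h\xi_i$ and $\tau=ht$, and let $P_+$ be its augmentation ideal. Since $a>0$, the top of $T(F,\Delta)$ is freely generated over $P$ by $\theta U$, and it is irreducible over $\g^0$.

We say that a module has \emph{type} $(F,\Delta)$ if it is generated by its top and this top is isomorphic to that of $T(F,\Delta)$. By \eqref{top}, $\g^1\cdot U=0$ exactly when $(F,\Delta)=(H_k,k)$. So $\A_{k+1}$ has type $(H_k,k)$, while every other nontrivial $S(F,\Delta)$ has type $(F,\Delta)$. The modules $T(H_0,0)$ and $\widetilde\B$ have the types of $\A_1$ and $\B_0$. For all these modules, $\dagger$ changes the type $(F,\Delta)$ into $(F^*,2-N-\Delta)$.
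\end{rem}

Let $(U',\rho')$ be an irreducible $\so(V')$-module of highest weight $\mu'$. Put $\sigma'_A=\rho'(A)$ and $\sigma'_t=\delta+1$. We consider the following system for $\so(V')$-equivariant maps $\gamma,q:O_3\to\Hom(U,U')$:
\begin{equation}\label{S}
a\gamma(L_g^{(-1)}f)-\sum_l\gamma(\xi_lf)R_g^l=\sigma'_fq(g)\qquad(f\in O_2,\ g\in O_3).
\end{equation}

\begin{lem}\label{ex1}
Let $(\gamma,q)$ solve \eqref{S}, with $\gamma\neq0$, and let $F'$ have highest weight $(k+1,\mu')$. Suppose that, for each $f\in O_2$, the map $x\otimes v\mapsto(\gamma+q)(xf)v$ on $V'\otimes U$ factors through $x\otimes v\mapsto\rho(\bt x)v$. Then $\Ext^1(T(F,\Delta),T(F',\Delta+2))\neq0$.
\end{lem}
\begin{proof}
For $f\in O_2$, $g\in O_3$, $x\in V'$ and $v\in U$, put
\begin{gather*}
c(f\theta,xv)=\gamma(xf)v,\qquad c(f\theta,\theta\rho(\bt x)v)=-(\gamma+q)(xf)v,\\
c(g,\theta v)=q(g)v,\qquad c(hx,\theta v)=0,\qquad c(g\theta,v)=(a\gamma+q)(g)v .
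\end{gather*}
This defines $c$ on the part of $\g_{>0}\otimes T(F,\Delta)$ of charge $a$ and degree $\Delta+2$. We have $[\bt x,f\theta]=xf+h\partial_xf$ and $\bt x\cdot\theta v=xv+\theta\rho(\bt x)v$. Hence $c$ vanishes on the image of $\bt V'$, and is the top component of an $\so(V)$-map with values in $F'$.

By equivariance, it is enough to check the cocycle condition on $v\in U$, for the pairs $(hx,f\theta)$ and $(g,f\theta)$. For the first pair it follows from $hx\cdot v=kxv-\theta\rho(\bt x)v$. For the second, $g\cdot v=\sum\xi_lR_g^lv-g_tv-\theta\rho(\bt g_t)v$, and the condition reads
\[
(a\gamma+q)(L_g^{(-1)}f)=q(g)\sigma_f+\sum_l\gamma(\xi_lf)R_g^l+q(g_tf).
\]
This is \eqref{S}, because $g_tf-L_g^{(-1)}f=[f,g]$ and $q(g)\sigma_f+q([f,g])=\sigma_f'q(g)$. If $c$ were the coboundary of $s$, then $s(hx\cdot\theta v)=0$ would give $s=0$.
\end{proof}

\begin{lem}\label{ex2}
If $F'$ is an irreducible summand of $\La^3V$ and $\Delta\neq1-N$, then $\Ext^1(T(V,\Delta),T(F',\Delta+2))\neq0$.
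\end{lem}
\begin{proof}
In this proof $\xi_l$ runs over an orthonormal basis of $V$. For $J\in\La^3V$, $A\in\La^2V$ and $x,y,v\in V$, put
\begin{gather*}
c(J,x\otimes v)=x\partial_vJ+v\partial_xJ-\frac{6(x,v)}{\Delta+N-1}J,\\
c(ty,x\otimes v)=\frac{\Delta-1}{2}\,yxv,\qquad c(tA,v)=(1-\Delta)Av,
\end{gather*}
and let $c$ vanish on $t^2$ and $\La^4V$. We have $ty\cdot v=\Delta y\otimes v-v\otimes y+(y,v)\sum\xi_l\otimes\xi_l$, while $J\cdot v$ is a skew tensor with product $-2\partial_vJ$. Hence $c(J',J\cdot v)=0$, the element $c(tx,ty\cdot v)$ is skew in $x,y$, and
\[
c(J,ty\cdot v)+c(ty,J\cdot v)=(\Delta-1)v\partial_yJ=c(yJ-t\partial_yJ,v).
\]
Since $[ty,J]=yJ-t\partial_yJ$, the map $c$ is a cocycle. Project it to $F'$. Its value on $(J,x\otimes v)$ is symmetric in $x,v$ and not identically zero. For a nonzero coboundary, this value is a nonzero multiple of the projection of $2x\partial_vJ-v\partial_xJ$, which is not symmetric.
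\end{proof}

\begin{lem}\label{ex3}
Let $N=6$ and $k\geq\frac32$. Let $F$ and $F'$ have highest weights $(k,k-1,\pm(k-1))$ and $(k,k,\pm k)$. Then $\Ext^1(T(F,\Delta),T(F',\Delta+2))\neq0$ for some $\Delta$.
\end{lem}
\begin{proof}
By symmetry we take the sign $+$. As $\mathfrak{sl}_4$-modules, $F'=S^{2k}\C^4$ and $F$ corresponds to the partition $(2k-1,1)$. Denoting modules by their dimensions, we have
\begin{gather*}
V\otimes V=1+15+20',\qquad \La^3V\otimes V=2\cdot15+45+\overline{45},\\
S^2\La^3V=1+15+2\cdot20'+35+\overline{35}+84,\qquad\g_2=1+2\cdot15 .
\end{gather*}
By Pieri's rule, the constituents above which occur in $\Hom(F,F')$ are $15$, $84$ and one of $45,\overline{45}$, each once. So the equivariant maps $c:\g_1\otimes V\otimes F\to F'$ form a space of dimension $4$. The cocycle condition says that $c(f,g\cdot v)+c(g,f\cdot v)$ vanishes on the kernel of $S^2\g_1\to\g_2$, and it consists of $3$ equations. The one coming from $84$ does not depend on $\Delta$. The other two have degree at most $1$ in $\Delta$.

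The coefficients of $\Delta$ in these two equations vanish exactly when $c(J,x\otimes v)=\psi(\partial_xJ)v$ for an equivariant $\psi:\La^2V\to\Hom(F,F')$. Suppose $\psi\neq0$. Let $A\in\La^2V'$ be a root vector whose weight is the difference of the highest weights of $F'$ and $F$. Take $J=A\xi$, with $\xi$ a unit vector in $\langle\theta,\bt\rangle$. Then $[J,J]=0$ and $c(J,J\cdot v)=\psi(A)\rho(A)v$. This is not identically zero. Indeed $\rho(A)U\neq0$, and $\psi(A)$ is a Cartan multiplication on $U$, hence injective there. So the equation coming from $84$ fails for such $c$.

Thus the leading coefficients of the three equations are independent, and the vector of signed $3\times3$ minors has degree exactly $2$ in $\Delta$. The coboundaries are spanned by one vector $s(\Delta)$ of degree $1$, which never vanishes because $T(F,\Delta)$ is generated by $F$. The vector of minors is therefore $s(\Delta)$ times a polynomial of degree $1$. At the root of this polynomial, the space of cocycles has dimension at least $2$.
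\end{proof}

\section{Preliminaries on leading coefficients}
Choose a basis of $V'$ made of hyperbolic pairs $\theta_i,\bt_i$ and, for odd $n$, of a unit vector $\eta=\bar\eta$, whose index we regard as the last one. The elements $h_i=\bt_i\theta_i$ span a Cartan subalgebra. A product $xy$ of basis vectors with different indices is a root vector. It is positive if the factor with the earlier index is some $\theta_i$. We put $\ng{xy}=0$ in this case, and $\ng{xy}=1$ otherwise.

Let $\gamma$ be an equivariant map from an $\so(V')$-module to $\Hom(U,U')$. Its \emph{leading coefficient} $\langle\gamma(e)\rangle$ is the coefficient of the highest weight vector of $U'$ in the image under $\gamma(e)$ of the highest weight vector of $U$. It vanishes on the weight vectors $e$ of weight different from $\nu:=\mu'-\mu$, and it determines $\gamma$ \cite{PRV}. By equivariance, we have the following rules.
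\[
\begin{array}{c|ccc}
B&\text{Cartan}&\text{positive}&\text{negative}\\\hline
\langle\gamma(e)\rho(B)\rangle&\mu(B)\langle\gamma(e)\rangle&0&-\langle\gamma([B,e])\rangle\\
\langle\rho'(B)\gamma(e)\rangle&\mu'(B)\langle\gamma(e)\rangle&\langle\gamma([B,e])\rangle&0
\end{array}
\]

\begin{lem}\label{beta}
Let $\beta:\La^2V'\to\Hom(U,U')$ be nonzero and equivariant. If $\beta(A)\rho(B)+\beta(B)\rho(A)=0$ for all $A,B$, then $U$ or $U'$ is trivial.
\end{lem}
\begin{proof}
If $\nu=0$, then $A=B$ in the Cartan subalgebra gives $\mu=0$. Otherwise take $A$ in the Cartan subalgebra and $B$ of weight $\nu$. We get $\mu=0$ if $\nu$ is positive, and $\mu+\nu=0$ if $\nu$ is negative.
\end{proof}

\begin{lem}\label{solve}
Let $(\gamma,q)$ solve \eqref{S}, with $\gamma\neq0$. Then $q\neq0$, and one of the following holds:
\begin{enumerate}
\item[(a)] $U$ is trivial and $\delta=0$;
\item[(b)] $k=0$, $U'=V'$ and $\delta\neq0$;
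\item[(c)] $n=3$, $k=\mu=\mu'=\frac12$ and $\delta=(-1\pm3i)/4$;
\item[(d)] $n=4$, $k>0$, $\mu=(k,\pm k)$, $\nu=(1,0)$ and $\delta=0$;
\item[(e)] $n=6$, $k>0$, $\mu=(k,k,\pm k)$, $\nu=(1,1,\pm1)$ and $\delta=k$.
\end{enumerate}
In cases \textup{(b)--(e)} such a solution exists, is unique up to a scalar, and satisfies the hypothesis of Lemma \ref{ex1}.
\end{lem}
\begin{proof}
For $A\in\La^2V'$, $x\in V'$ and $J=e_1e_2e_3$, the system \eqref{S} reads
\begin{align}
a\gamma([A,J])+\sum_{\rm cyc}\gamma(e_1A)\rho(e_2e_3)+\rho'(A)q(J)&=0,\label{E1}\\
\delta\gamma(xA)+a\gamma(t[A,x])+\sum_l\gamma(\xi_lA)\rho(x\xi_l)+\rho'(A)q(tx)&=0,\label{E2}\\
a\gamma(J)+\sum_{\rm cyc}\gamma(te_1)\rho(e_2e_3)+(\delta+1)q(J)&=0,\label{E3}\\
(\Delta+1)\gamma(tx)+\sum_l\gamma(t\xi_l)\rho(x\xi_l)+(\delta+1)q(tx)&=0.\label{E4}
\end{align}
If $U$ is trivial and $\gamma\neq0$, these equations are equivalent to $q=-a\gamma$, $\delta\gamma(\La^3V')=0$ and $k\delta\gamma(tV')=0$. This gives (a) and (b). In case (b) we have $\gamma+q=0$.

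Now let $U$ be nontrivial, so that $k\geq\mu_1>0$. We pass to leading coefficients and omit the angle brackets. We split the proof into steps.

\smallskip\noindent\emph{1) We have $\gamma(\La^3V')\neq0$.} Otherwise \eqref{E2}, with $A$ negative, gives $\gamma(tx)=0$ for all basis vectors $x\neq\theta_1$. With $A$ positive it gives $q(t\theta_1)=-a\gamma(t\theta_1)$, and with $A=h_1$ it gives $(\mu_1+1)q(t\theta_1)=-a\gamma(t\theta_1)$. Hence $\gamma=0$, a contradiction. We fix a product $J$ of basis vectors with $\gamma(J)\neq0$.

\smallskip\noindent\emph{2) Let $J=xee'$, with $x$ isotropic and $\bar x\neq e,e'$.} Put $\mu_x=\mu(\bar xx)\leq k$. Equation \eqref{E1} for the pair $(xe,\bar xxe')$ is
\[
(a-\mu_x+\ng{xe'})\gamma(J)+(1-\ng{xe})q(J)=0 .
\]
The same holds with $e,e'$ exchanged. So $xe$ and $xe'$ are positive, and $q(J)=(\mu_x-a)\gamma(J)\neq0$. The pair $(\bar xx,J)$ gives $a\gamma(J)+(\mu_x+1)q(J)=0$, whence $\mu_x\in\{0,k\}$.

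\smallskip\noindent\emph{3) Let $n\geq5$.} Let $x,\theta_j,y$ be basis vectors with different indices, that of $y$ being later than $j$. Equation \eqref{E1} for $(\bt_jy,\bar y\theta_jx)$ is
\[
(a+\ng{x\bar y})\gamma(h_jx)=(a+\ng{\theta_jx})\gamma(\bar yyx).
\]
If $y=\eta$, the right side is zero. Otherwise, exchanging $y$ and $\bar y$ changes the sign of $\bar yyx$, so both sides vanish. It follows that the factors of $J=xee'$ have three different indices. Let $x$ have the earliest one. If $y$ is a basis vector with a fourth index, \eqref{E1} for $(xy,\bar yee')$ is
\[
(a+\ng{e\bar y}+\ng{e'\bar y})\gamma(J)+(1-\ng{xy})q(J)=0 .
\]
Taking $y=\bt_1$ shows that $x$ has index $1$. By step 2, $x=\theta_1$, $\mu_1=k$ and $q(J)=-\gamma(J)$. The last equation is now impossible, so there is no fourth index and $n\leq6$.

By step 2, $\mu_w=k$ for every isotropic factor $w$ of $J$. Equation \eqref{E2}, for $w$ and the product of the other two factors, gives $\delta=k$. If $n=5$, the same equation for the factor $\eta$ gives $\delta=0$, a contradiction. So we are in case (e). The only other equation of weight $\nu$ is \eqref{E3}, and it holds. Hence the Cartan product $\gamma$ and $q=-\gamma$ form a solution.

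\smallskip\noindent\emph{4) Let $n=4$.} By step 2 we may take $J=h_2\theta_1$, with $\gamma(J)=1$, and then $q(J)=-1$ and $\mu_1=k$. Put $\gamma_1=\gamma(t\theta_1)$ and $q_1=q(t\theta_1)$. Equation \eqref{E2} for $(\theta_1,h_2)$, $(\theta_1,h_1)$, $(\bt_2,\theta_1\theta_2)$ and $(\theta_2,\theta_1\bt_2)$ gives
\[
\delta-k+\mu_2q_1=0,\qquad\gamma_1+q_1=0,\qquad\mu_2+\delta+a\gamma_1+q_1=0,\qquad\mu_2-\delta+a\gamma_1+q_1=0 .
\]
So $\delta=0$, $\mu_2=\pm k$ and $q_1=-\gamma_1=\pm1$. The other equations of weight $\nu$ are \eqref{E1} for $(h_2,J)$, \eqref{E3} and \eqref{E4}. They read
\[
\mu_2(1+q(J))=0,\qquad a+\mu_2\gamma_1-(\delta+1)=0,\qquad(\delta+1)(\gamma_1+q_1)=0,
\]
and they hold. The two components of $\gamma$ are multiples of the Cartan product, and $q=-\gamma$. This is case (d).

\smallskip\noindent\emph{5) Let $n=3$.} Here $J=h_1\eta$ and $\nu=0$, and $\mu>0$ is a number. Normalize $\gamma(J)=1$, and put $\gamma_1=\gamma(t\eta)$ and $q_1=q(t\eta)$. Equation \eqref{E1} gives $q(J)=-1$. The other equations of weight zero are
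\begin{gather*}
\delta+\mu q_1=0,\qquad\mu-\delta+a\gamma_1=0,\qquad\mu+\delta+a\gamma_1+q_1=0,\\
a+(\mu+1)\gamma_1-(\delta+1)=0,\qquad(\Delta+2)\gamma_1+(\delta+1)q_1=0 .
\end{gather*}
They are equivalent to $q_1=-2\delta$, $a\gamma_1=\delta-\mu$ and
\[
\delta(1-2\mu)=0,\qquad(k-\mu)(k+\mu+1-\delta)=0,\qquad(\delta+k+2)(\delta-\mu)=2a\delta(\delta+1).
\]
The last equation excludes $\delta=0$, so $\mu=\frac12$. It also excludes $\delta=k+\frac32$. Hence $k=\frac12$ and $8\delta^2+4\delta+5=0$, which is case (c). Here $\gamma+q$ vanishes on $\La^3V'$. Moreover $\rho(\bt\,\cdot)$ maps $V'\otimes U$ onto a copy of $U$, which occurs in $V'\otimes U$ only once. So the hypothesis of Lemma \ref{ex1} holds.
\end{proof}

For an equivariant map $\psi:O_2\to\Hom(U,U')$ with $\psi(t)=0$, and $g,g'\in O_3$, put
\[
\Psi(g,g')=\sum_l\big(\psi(K_g\xi_l)R^l_{g'}+\psi(K_{g'}\xi_l)R^l_g\big).
\]

\begin{lem}\label{psi}
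Suppose that $\psi\neq0$ and that $\Psi(g,g')=0$ whenever $[g,g']=0$. Then $\{\mu,\mu'\}=\{j\vartheta,(j+1)\vartheta\}$, where $\vartheta$ is the highest root of a simple ideal of $\so(V')$ and $j\in\frac12\Z_{\geq0}$. If $n\neq4$, then $j=0$.
\end{lem}
\begin{proof}
The choice $g=g'=\xi_1\xi_2\xi_3$ gives $\sum_{i<l\leq3}\psi(\xi_i\xi_l)\rho(\xi_i\xi_l)=0$. This sum is a Casimir operator if $\psi=\rho$, so $\psi$ is not a multiple of $\rho$.

Let $x=\bt_1$ and $V''=\langle\theta_1,\bt_1\rangle^\perp\subset V'$. For $b,c\in V''$ put $\omega(b,c)=\psi(xb)\rho(xc)$. The pair $(tx,xbc)$ shows that $\omega$ is symmetric, and the pair $(tx,tx)$ shows that it is traceless. The pair $(xbc,xbc)$ gives $\omega(b,b)+\omega(c,c)=0$ for orthonormal $b,c$.

If $n\neq4$, it follows that $\omega=0$. Now $\psi(xb)$ intertwines $\rho(xc)$ and $\rho'(xc)$, and is nonzero for some $b$. So it factors through the highest $h_1$-eigenspace of $U$ and takes values in the lowest one of $U'$. Hence $\mu_1+\mu_1'=1$. If $U$ and $U'$ were both spin modules, $\psi$ would be a multiple of $\rho$. So one of them is trivial and the other is $\La^2V'$.

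If $n=4$, we get $\psi(x\theta_2)\rho(x\bt_2)=\psi(x\bt_2)\rho(x\theta_2)=0$. So, if $\psi$ is nonzero on one simple ideal, the other one acts trivially on $U$ and $U'$. Finally $U\neq U'$, because $\psi$ is not a multiple of $\rho$.
\end{proof}

\section{Extensions}
In the next two propositions, $X$ is a nontrivial irreducible module, or $T(H_0,0)$, or $\widetilde\B$, and has type $(F,\Delta)$. The module $Y$ is irreducible of type $(F',\Delta')$, and we use primes for its data. We assume that
\[
d:=\Delta'-\Delta\in\Z_{\geq2},\qquad a'-a\in\Z_{\geq0},
\]
and we consider an extension $0\to Y\to Z\to X\to0$.

All degrees in $Y$ lie in $\Delta'+\Z_{\geq0}$. So, for $v\in U$, the vector $\theta v\in X$ has a unique lift $z(v)$ of charge $a$ and degree $\Delta+1$. It is killed by $\g^0_{<0}$.

\begin{prop}\label{up}
Let $a'>a$ and $\Ext^1(X,Y)\neq0$. Then $d=2$ and $Y$ is regular. Moreover, either $X$ has type $(H_k,k)$, or $a'=a+1$, $\dim\Ext^1(X,Y)=1$ and one of the cases \textup{(b)--(e)} of Lemma \ref{solve} holds.
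\end{prop}
\begin{proof}
We first define a map $\pi$ with values in $U'$, and integers $D$ and $s$.

\smallskip\noindent\emph{Case} (i): $a'=a+1$. The top of $Z$ is the top $(O\otimes U')\theta$ of $Y$. Let $\pi$ be its projection onto the lowest degree, and put $D=d+1$, $s=3$.

\smallskip\noindent\emph{Case} (ii): $a'\geq a+2$. Let $W$ be the lowest degree part of $Y$, and let $T_W$ be the coinduced module with socle $Y$. The nilpotent part of $t$ on $Z$ is a morphism $X\to Y$, hence zero. Choose a $\g_0$-projection $Z\to W$. Composed with the action, it gives a cocycle $c:\g_{>0}\otimes X\to W$.

If $c=0$, the inclusion $Y\to T_W$ extends to $Z$ and induces a map $X\to T_W/Y$. The nontrivial composition factors of $T_W/Y$ have tops of charge $a'\pm1>a$. So this map is zero, and $Z$ splits.

The charges of $\g_{>0}\otimes X$ are at most $a+1$. The highest charge of $W$ is $a'$ if $Y$ is some $\A_j$, and $a'-1$ otherwise. So we may assume that $a'=a+2$, that $Y$ is not an $\A_j$, and that $W=F'$. Let $\pi$ be the resulting projection $Z\to U'$, and put $D=d$, $s=2$.

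\smallskip
In both cases we define $\gamma(f)v=\pi(f\theta\cdot z(v))$ for $f\in O_D$. It depends linearly on the class of $Z$. If $u$ has charge $a$, then $f\theta\cdot u\in Y$, and so
\begin{equation}\label{move}
\pi(f\theta\cdot x\cdot u)=\pi([f\theta,x]\cdot u)\qquad(x\in\g^0_{>0}).
\end{equation}

We claim that $Z$ splits if $\gamma=0$. By \eqref{move} and \eqref{br}, $\pi$ then vanishes on $\g^1\cdot Pz(U)$. In case (ii) this gives $c=0$. In case (i), $\g^1\cdot Pz(U)$ is a graded subspace of the top of $Y$, stable under $\g^0_{<0}$ and without a component of lowest degree. Hence it is zero. So $z(U)$ generates a submodule with charges at most $a$, and this is a complement to $Y$.

For $g\in O_3$ and $A=\xi_i\xi_j$, the vectors
\[
g\cdot z(v)-a^{-1}\sum_l\zeta_l\cdot z(R_g^lv),\qquad hA\cdot z(v)-a^{-1}\zeta_i\zeta_j\cdot z(v)
\]
lie in $Y$, by \eqref{top}. If $|f|\geq s$, the map $u\mapsto\pi(f\theta\cdot u)$ vanishes on $Y$ for degree reasons. Applying it to these two vectors and using \eqref{move}, we obtain
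\begin{equation}\label{hom}
a\gamma(L_g^{(-1)}f)=\sum_l\gamma(\xi_lf)R_g^l,\qquad(1+a^{-1})\gamma(Af)=0\qquad(|f|\geq s).
\end{equation}
In case (i) with $|f|=2$, the same map is given on the vectors of $Y$ of charge $a$ and degree $\Delta'$ by $\sigma'_f$, where $\sigma'_t=\Delta'-k'$. For $d=2$, the first vector therefore gives \eqref{S} for some $q$. For $d=3$, the second one gives $\gamma(Af)=\sigma'_fq'(A)$ for some $q':\La^2V'\to\Hom(U,U')$.

We now show that $\gamma=0$ if $D\geq4$. By \eqref{hom}, $\gamma$ vanishes on $\La^2V'\cdot O$, except possibly in case (i) with $D=4$. In that case $\rho'(B)q'(\xi_i\xi_j)=0$ for $B=\xi_i\xi_l$ and $B=\xi_j\xi_l$. These elements generate $\so(V')$, so $\gamma(\La^4V')=0$. For $i\notin I$ we have
\[
L^{(-1)}_{t\xi_i}(t^{j-1}\xi_i\xi_I)=-t^j\xi_I .
\]
So the first equation of \eqref{hom} shows that $\gamma$ vanishes on the remaining monomials, taken in decreasing order of $|I|$.

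In case (i) we are left with $d=2$, and Lemma \ref{solve} applies. In all of its cases $Y$ is regular.

In case (ii) with $d=3$, the pair $(\gamma,0)$ solves \eqref{S}, so $\gamma=0$ by Lemma \ref{solve}. Let $d=2$ and $u=-\bt\cdot z(v)$. By \eqref{br2}, $f\theta\cdot u\equiv z(\sigma_fv)$ modulo $Y$, for $f\in O_2$. Since $\g^1$ is abelian,
\[
\gamma(f)\sigma_{f'}+\gamma(f')\sigma_f=0\qquad(f,f'\in O_2).
\]
Taking $f'=t$ shows that $\delta=0$. Then $\Delta'=k'$, so $U'$ is nontrivial because $Y$ is not an $\A_j$. In particular $Y$ is regular. If $\gamma(\La^2V')=0$, then $\gamma(t)$ is an isomorphism with $\gamma(t)\rho=0$, which is impossible. So Lemma \ref{beta} applies, and $U$ is trivial.
\end{proof}

\begin{prop}\label{equal}
Let $a'=a$ and $\Ext^1(X,Y)\neq0$. Then $d=2$, $\dim\Ext^1(X,Y)=1$, and $X$ is irreducible. After replacing $(X,Y)$ by $(Y^\dagger,X^\dagger)$ if necessary, $Y$ is regular and one of the following holds:
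\begin{enumerate}
\item[(a)] $X=\A_{k+1}$, with $k\geq1$;
\item[(b)] $F=V$, $F'$ is a summand of $\La^3V$, and $\Delta\neq1-N$;
\item[(c)] $N=6$, $F$ and $F'$ are as in Lemma \ref{ex3}, and $\Delta=k-4$.
\end{enumerate}
\end{prop}
\begin{proof}
The top $Z_a$ of $Z$ is the direct sum of $Pz(U)$ and $(O\otimes U')\theta$. Let $\pi:Z_a\to U'$ be the projection which kills $z(U)$ and $P_+Z_a$. Put
\[
\psi(f)v=\pi(hf\cdot z(v))\quad(f\in O_d),\qquad\varphi(g)v=\pi(g\cdot z(v))\quad(g\in O_{d+2}).
\]
By \eqref{br}, $\pi$ vanishes on $hO\cdot P_+Z_a\cap\g^0_{>0}P_+Z_a$ and on $\g^0_{>0}P_+^2Z_a$. Also $\pi(g\cdot hf\cdot z(v))=\psi(K_gf)v$ for $f=\xi_i,t$.

Elements of $\g^0_j$ with $0<j<d$ act on $z(v)$ as they act on $\theta v$, for degree reasons. Since $O_3$ generates the positive part of $O$, it follows that $\psi$ determines $\varphi$. If $\psi=0$, then $\pi(\g^0_{>0}Z_a)=0$. The submodule generated by $z(U)$ then misses $\theta U'$, so it is a complement to $Y$. Thus the linear map which sends the class of $Z$ to $\psi$ is injective.

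Let $d\geq3$, and let $f\in O_{d-1}$ be a monomial with at least two factors. Then $hf\cdot z(v)\in P_+^2Z_a$, so $\psi(K_gf)=0$ for $g\in O_3$. By \eqref{G}, for $i\notin I$,
\[
K_{t\xi_i}(t^j\xi_i\xi_I)=-t^{j+1}\xi_I,\qquad K_{t\xi_i}(t^j\xi_I)=(j+|I|)t^j\xi_i\xi_I .
\]
Every monomial of $O_d$ arises in one of these ways, so $\psi=0$.

Hence $d=2$. Here $\psi(t)=0$, and $a\varphi([g,g'])=\Psi(g,g')$ for $g,g'\in O_3$. So Lemma \ref{psi} applies. In particular $k>0$, so $X$, $X^\dagger$ and $Y^\dagger$ are irreducible, and the multiples of $\psi$ are the only equivariant maps $O_2\to\Hom(U,U')$. By duality we may assume that $\mu=j\vartheta$ and $\mu'=(j+1)\vartheta$. Then $Y$ is regular.

For $A,B\in\La^2V'$ we have $\psi(B)\rho(A)-\psi(A)\rho(B)=j\psi([A,B])$. This is clear if $j=0$. If $n=4$, both sides factor through $\La^2\mathfrak{sl}_2\cong\mathfrak{sl}_2$, and we compare leading coefficients. Computing $\Psi(t\xi_i,\xi_iA)$ for $A$ orthogonal to $\xi_i$, we obtain
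\[
a\varphi(tA)=(\Delta+1-2j)\psi(A).
\]
Moreover $\varphi(\La^4V')=0$. This follows from $\Psi(t\xi_i,J)=0$, for $J$ orthogonal to $\xi_i$, if $j=0$, and from $U\neq U'$ if $n=4$.

Now write $z=z(v)$ and consider the following vectors, of charge $k$ and degree $\Delta'$:
\begin{align*}
r(\xi_i\xi_l)v&=\bt\xi_i\xi_l\cdot z-a^{-1}\bt\xi_i\cdot\zeta_l\cdot z+a^{-1}\bt\xi_l\cdot\zeta_i\cdot z+a^{-2}\bt\cdot\zeta_i\cdot\zeta_l\cdot z,\\
r(t)v&=\bt t\cdot z-a^{-1}\bt\cdot\tau\cdot z-a^{-1}\sum_i\bt\xi_i\cdot\zeta_i\cdot z .
\end{align*}
By \eqref{down}, the image of $r(f)v$ in $X$ is that of $h\bar\sigma_fv$, where $\bar\sigma_A=\rho(A)$ and $\bar\sigma_t=\Delta+k+n$. So $r(f)v-\iota(\bar\sigma_fv)$ lies in $U'\subset Y$, for some equivariant map $\iota:U\to Z$. Hence there are scalars $u,c$ such that
\[
-a\pi(\theta f'\cdot r(f))=u\,\sigma'_{f'}\psi(f)-c\,\psi(f')\bar\sigma_f\qquad(f,f'\in O_2),
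\]
where now $\sigma'_t=\Delta+2-k$. The left side is computed from \eqref{br2}, since $\theta f'$ kills $Z_a$. For $(f',f)=(B,A)$, $(t,A)$ and $(B,t)$ it equals, respectively,
\[
(a-1)\psi([B,A]),\qquad a\varphi(tA)+(a-2)\psi(A),\qquad a\varphi(tB)+(n-2-a)\psi(B).
\]
We obtain
\begin{gather*}
k\psi([B,A])=u\rho'(B)\psi(A)-c\psi(B)\rho(A),\\
\Delta+k-2j=u(\Delta+2-k),\qquad\Delta-k-2j+n-2=-c(\Delta+k+n).
\end{gather*}
In the first equation take one of $A,B$ of weight $\vartheta$ and the other in the Cartan subalgebra. The two choices give $u=k/(j+1)$ and $jc=ju$.

If $j=0$, the second equation becomes $(k-1)(\Delta-k)=0$, and the third one shows that $\Delta+k+n\neq0$. This gives (a) or (b).

If $j>0$, then $n=4$ and $c=u$. The last two equations become $(j+1-k)(\Delta-k-2j)=0$ and $\Delta=2j-2-k$. So $j=k-1$ and $\Delta=k-4$, which is (c).
\end{proof}

We can now state the classification. Modules for $\so(N)$ are also denoted by their highest weights, and the signs $\pm$ in one row agree.
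\[
\begin{array}{c|c|c|c|c}
N&F&F'&\Delta&\\\hline
\geq5&\C&\La^2V&\text{any}&\\
\geq5&V&\text{a summand of }\La^3V&\text{any}&\\
5&(\frac12,\frac12)&(\frac32,\frac12)&(1\pm3i)/4&\\
6&(k,k,\pm k)&(k+1,k+1,\pm k)&k&k\geq\frac12\\
6&(k,k-1,\pm(k-1))&(k,k,\pm k)&k-4&k\geq\frac32\\
8&(k,k,k,\pm k)&(k+1,k+1,k+1,\pm(k+1))&2k&k\geq\frac12
\end{array}
\]
Here $k\in\frac12\Z$.

\begin{thm}\label{main}
Let $N\geq5$, $X=S(F,\Delta)$ and $Y=S(F',\Delta')$. Let $e=\dim\Ext^1(X,Y)$. Equivalently, $e$ is the dimension of the space of extensions of $\g$-modules
\[
0\to\I(F,\Delta)\to M\to\I(F',\Delta')\to0 .
\]
Then $e=0$, except in the following cases.
\begin{enumerate}
\item $X$ and $Y$ are regular. Then $e=1$ if $X=Y$, and $e=m(F,F')$ if $\Delta'=\Delta+1$. Moreover $e=1$ if $\Delta'=\Delta+2$ and $(F,F',\Delta)$ or $(F'^*,F^*,-N-\Delta)$ appears in the table.
\item $X$ is exceptional and $Y$ is regular. Then $e=m(F,F')$ if $\Delta'=\Delta+1$. Moreover $e=1$ if $X=\B_0$ and $Y=S(\La^2V,4-N)$.
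\item $X$ is regular and $Y$ is exceptional. For $k\geq0$, we have $e=m(F,H_k)$ if $Y=\A_{k+1}$ and $\Delta=k-1$, and $e=m(F,H_{k+1})$ if $Y=\B_k$ and $\Delta=-N-k$. Moreover $e=1$ if $Y=\A_1$ and $X=S(\La^2V,-2)$, and $e=m(F,\C)$ if $Y=\B_0$ and $\Delta=1-N$.
\item $X$ and $Y$ are exceptional. Then $e=1$ if $(X,Y)$ is one of
\begin{gather*}
(\A_k,\A_{k+1}),\quad(\A_{k+1},\A_k),\quad(\B_{k+1},\B_k),\quad(\B_{k+1},\B_{k+2})\qquad(k\geq0),\\
(\B_0,\B_0),\quad(\B_0,\A_0),\quad(\A_0,\B_1).
\end{gather*}
\end{enumerate}
Over $K_N$, the dimension is $e+1$ for two isomorphic modules, $e$ for nonisomorphic modules with the same scalar $\alpha$, and $0$ if the scalars differ.
\end{thm}
\begin{proof}
The last statement is Remark \ref{alpha}. We may assume that the degrees of $X$ and $Y$ differ by integers, and likewise their charges. Let $X,Y$ be nontrivial, with $d\geq2$, where $d$ is computed from their types. If $a\leq a'$, Propositions \ref{up} and \ref{equal} apply to $(X,Y)$. If $a>a'$, then $a>1$, so $X^\dagger$ is irreducible and they apply to $(Y^\dagger,X^\dagger)$, which has the same $d$.

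(1) For $\Delta'\leq\Delta+1$ we use Lemma \ref{low}. For $\Delta'\geq\Delta+2$, the two propositions leave only the rows of the table and their duals, with $e\leq1$. Rows 1, 3, 4 and 6 occur by Lemmas \ref{solve} and \ref{ex1}, and row 2 occurs by Lemma \ref{ex2}. Row 5 occurs by Lemma \ref{ex3}, whose value of $\Delta$ must be $k-4$ by Proposition \ref{equal}.

(2) For $\Delta'\leq\Delta+1$ we use Lemma \ref{low}. Let $\Delta'\geq\Delta+2$. If $X=\A_0$, then $e=0$ by \eqref{shapiro}, as $H_1(\g_{>0},\C)=\g_1$. If $X=\A_{k+1}$, then $d\geq3$, so $e=0$. If $X=\B_k$, the two propositions leave only case (b) of Lemma \ref{solve}, with $k=0$. This occurs by Lemma \ref{ex1}, since $\B_0=T(H_0,2-N)$.

(3) If $Y=\A_0$, then $e=0$ by Lemma \ref{dagger}. Otherwise $e=\dim\Ext^1(Y^\dagger,X^\dagger)$, and this is given by (2) unless $Y=\B_0$ or $\A_1$. In these two cases $Y^\dagger$ has socle $\A_0$, and there is an exact sequence
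\[
0\to\Ext^1(Y^\dagger/\A_0,X^\dagger)\to\Ext^1(Y^\dagger,X^\dagger)\to\Ext^1(\A_0,X^\dagger).
\]
The first term is given by (2). The last one is zero unless $X^\dagger=T(F^*,1)$, so let $X^\dagger$ be of this form. If $Y^\dagger=T(H_0,0)$, then \eqref{shapiro} gives $e=m(F,\C)$, because $\g_1$ kills the constants. If $Y^\dagger=\widetilde\B$, then $d=N-1\geq4$, so $e=0$.

(4) The case $Y=\A_0$ is Lemma \ref{dagger}. For $\Delta'<\Delta$, Lemma \ref{low} gives $e=\dim\Hom(X,T(F',\Delta')/Y)$, which is known from Theorem \ref{bkl}. For $\Delta'\geq\Delta+2$ we have $e=0$. Indeed, if $X=\A_0$, this follows from Lemma \ref{low} and \eqref{shapiro}. Otherwise $d\geq2$, and in each case of the two propositions one of the modules is regular.

There remain the pairs $(X,X)$, $(\A_k,\A_{k+1})$ and $(\B_{k+1},\B_k)$. For them $e\leq1$ by Lemma \ref{low}, with equality for $(\B_0,\B_0)$. So let $X\neq T:=T(F,\Delta)$, and let $F^+\subset V\otimes F$ be the lowest degree part of $T/X$. It generates $T/X$.

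The space $\Ext^1(T,T)$ contains $T[\varepsilon]=T(F,\Delta+\varepsilon)$, where $\varepsilon^2=0$. Its restriction to $X$ spans $\Ext^1(X,T)$. Let $Z\subset T[\varepsilon]$ be the submodule generated by $F\oplus\varepsilon F$. The map $V\otimes F\to V\otimes F[\varepsilon]$ given by $x\otimes v\mapsto tx\cdot v$ is multiplication by $\varepsilon$ on $F^+$. Hence $Z\cap\varepsilon T=\varepsilon T$.

A nonsplit self-extension of $X$ would embed in $T[\varepsilon]$, contain $Z$, and meet $\varepsilon T$ only in $\varepsilon X$. So there is none. On the other hand, $Z/\varepsilon X$ is an extension of $X$ by $T/X$ which is generated in degree $\Delta$. Its pushout to the irreducible quotient of $T/X$ is therefore nonsplit. This gives $e=1$ for $(\A_k,\A_{k+1})$ and $(\B_{k+1},\B_k)$.
\end{proof}

\end{document}
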